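# The light-cone theorem under the weak energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross-sections of a light-cone have at most the area that they have in Minkowski or (anti-)de Sitter space-time. Assuming only the weak energy condition, we prove that equality for one cross-section, together with the vanishing of the trace of the energy-momentum tensor at the vertex, forces the metric to be that of the model in the lower half of the corresponding causal diamond. This region is optimal, the condition at the vertex cannot be dropped, and the null energy condition does not suffice. A bound on the trace, weaker than the dominant energy condition, extends the conclusion to the whole domain of dependence. We also prove a stability estimate with an almost optimal exponent.

## 1. Introduction

Matter and tidal forces can only slow down the growth of a light-cone. Choquet-Bruhat, Chruściel and Martín-García [1] turned this into a comparison theorem: at a given affine distance from the vertex, the area of a cross-section is at most its value in Minkowski or (anti-)de Sitter space-time. They also showed that equality forces the metric to be that of the model in the domain of dependence of the truncated cone. For this they required the energy-momentum tensor $T$ to satisfy the dominant energy condition and, in addition, to be either traceless or "rigid" along the cone.

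Grant [2] showed that the null energy condition suffices for the inequality, and that the ratio of the areas is monotone. Cavalletti, Manini and Mondino [3] extended this to weighted space-times and proved that equality determines the degenerate metric induced on the cone. To our knowledge, rigidity of the *interior* has so far been obtained only under the dominant energy condition. In [1] this condition enters through the energy argument behind Hawking's conservation theorem [4] (see also [5, 6]). It is also assumed in the recent rigidity results for causal diamonds in [7].

We determine what equality implies under each of the three usual energy conditions.

* Under the **weak** energy condition, the lower half of the causal diamond is rigid as soon as $\operatorname{tr}T$ vanishes at the vertex. The upper half is not.
* Under the **dominant** energy condition, and in fact under a much weaker one, the whole domain of dependence is rigid as soon as the supplementary condition of [1] holds at a single point. This contains both cases of [1].
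* Under the **null** energy condition there is no rigidity in general, but there is when the scalar curvature is smallest at the vertex, for instance when $T$ is traceless.

We also show that, under a priori bounds, the distance of the metric from the model is controlled by the square root of the area deficit and by the trace at the vertex, up to an arbitrarily small loss in the exponent. Section 2 contains the statements.

The argument has two main steps. First, when equality holds, the conservation law for $T$ becomes a monotonicity formula along the generators, which shows that no energy-momentum crosses the cone. Second, a conservation theorem holds under the weak energy condition, provided that the level sets of the time function are strictly convex. Testing a positive divergence-free tensor against the Hessian of a convex function is a classical device, familiar from virial identities and from the convex hull property of stationary varifolds [8]; see [9] for other uses of convexity in space-time. The remaining tools are standard: the constraint equations on a cone (compare [10]) and an energy estimate of Bel–Robinson type (compare [11]).

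## 2. The theorem

Let $(M,g)$ be a smooth space-time of dimension $n+1\ge3$ and signature $(-,+,\dots,+)$. Given $\Lambda\in\mathbb R$, set

$$T=\mathrm{Ric}-\tfrac12Rg+\Lambda g,\qquad \kappa=\frac{2\Lambda}{n(n-1)}. \tag{2.1}$$

Then $\operatorname{div}T=0$ and $\operatorname{tr}T=-\frac{n-1}2\big(R-n(n+1)\kappa\big)$. No matter field equations are imposed. The *model* is Minkowski, de Sitter or anti-de Sitter space-time, with sectional curvature $\kappa$.

The null and weak energy conditions require $T(X,X)\ge0$ for all null, respectively all causal, vectors $X$. The dominant one requires $T(X,Y)\ge0$ for all future causal $X,Y$. Whenever an energy condition is assumed, it is assumed throughout $M$. We say that $T$ satisfies the *trace bound* if there is a continuous function $\gamma\ge0$ such that

$$\operatorname{tr}T\le\gamma\,T(N,N)\quad\text{for all unit timelike }N. \tag{2.2}$$

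The dominant energy condition implies (2.2) with $\gamma=n-1$. Any $T$ with $\operatorname{tr}T\le0$ satisfies (2.2) with $\gamma=0$. A perfect fluid with density $\mu\ge0$ and pressure between $-\mu$ and $w\mu$ satisfies the weak energy condition and (2.2), however large the constant $w$ is.

Fix $p\in M$ and an orthonormal basis identifying $T_pM$ with Minkowski space $(\mathbb R^{1,n},\eta)$. The generators of the future light-cone of $p$ are the curves $r\mapsto\exp_p(r(1,\omega))$, $\omega\in S^{n-1}$. We assume that they are defined for $0\le r\le s$. They sweep out the truncated cone $\mathcal C(s)$, which ends at the cross-section $\mathcal A(s)=\{r=s\}$. Let $j(r,\omega)\,d\omega$ be the area element of $\mathcal A(r)$, with $j$ set to zero from the first conjugate point on. The *area deficit* is

$$\varepsilon(s)=1-\frac{1}{|S^{n-1}|\,s^{n-1}}\int_{S^{n-1}}j(s,\omega)\,d\omega .$$

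The inequality of [1, 2] states that $\varepsilon(s)\ge0$ under the null energy condition.

We write the model metric in projective coordinates,

$$\mathring g=\frac{\eta}{1+\kappa\eta(y,y)}-\frac{\kappa\,\eta(y,dy)^2}{(1+\kappa\eta(y,y))^2},\qquad 1+\kappa\eta(y,y)>0, \tag{2.3}$$

in which geodesics are straight lines. Let $E=\exp_p\circ\,\mathring{\exp}_0^{-1}$, where $\mathring\exp_0$ is the exponential map of $\mathring g$ at $y=0$. Thus $E(y)=\exp_p(y)$ if $y$ is null or if $\kappa=0$, and $E^*g=\eta+O(|y|^2)$. For $\kappa s^2<1$ define the *cap*

$$K(s)=\{\,|\vec y|\le y^0\le s\,\}.$$

In the model, its top face is the totally geodesic ball spanned by $\mathcal A(s)$, and the cap is the lower half of the domain of dependence of $\mathcal C(s)$.

**Theorem 2.1.** *Let $T$ satisfy the weak energy condition, and let $\varepsilon(s)=0$.*

1. *Suppose that $\kappa s^2<1$ and that $E$ is defined on $K(s)$. If $\operatorname{tr}T(p)=0$, then $E^*g=\mathring g$ on $K(s)$.*
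2. *Suppose that (2.2) holds, that $M$ is globally hyperbolic, and that $\mathcal C(s)$ is embedded and achronal. Assume that $T(\ell,\cdot)=0$ at one point of $\mathcal C(s)$, where $\ell$ is tangent to a generator; this is the case if $\operatorname{tr}T(p)=0$. Then the interior of $D^+(\mathcal C(s))$ has constant curvature $\kappa$ and embeds isometrically in the model.*

The rigid dominant energy condition of [1] says that $T(\ell,\ell)=0$ implies $T(\ell,\cdot)=0$ along the cone. So part 2 covers both this case and the traceless case of [1]. The image of the embedding can be smaller than the model diamond, because $M$ may be a proper subset of the model.

Appendix A shows that the hypotheses at a point cannot be omitted, that $K(s)$ cannot be enlarged in part 1, and that the weak energy condition cannot be replaced there by the null one.

Part 1 has a quantitative form, proved in Appendix E.

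**Theorem 2.2.** *Let $0<s'<s$ with $\kappa s^2<1$. Fix a bounded convex neighbourhood $U$ of $K(s)$ in the chart (2.3), and positive constants $M_0,M_1,\dots$. Suppose that $T$ satisfies the weak energy condition, that $E$ is defined on $U$, and that*

$$|\det E^*g|\ge M_0^{-1}\ \text{ on }U,\qquad \|E^*g\|_{C^k(U)}\le M_k\ \text{ for all }k .$$

*Then for every $m\in\mathbb N$ and $\nu\in(0,1)$,*

$$\|E^*g-\mathring g\|_{C^m(K(s'))}\le C\Big(\sqrt{\varepsilon(s)}+|\operatorname{tr}T(p)|\Big)^{1-\nu}, \tag{2.4}$$

*where $C$ depends only on $n,\kappa,s,s',U,(M_k),m$ and $\nu$.*

For $n\ge3$, no power of $\varepsilon$ greater than $1/2$ is possible (Appendix A).

**Proof of Theorem 2.1.** We first outline the argument. Equality of the areas makes the shear and $T(\ell,\ell)$ vanish. The flux of $T$ through the cone is then described by one function $\rho$, which is non-negative and non-increasing, and so vanishes if it vanishes at the vertex. An energy inequality gives $T=0$ inside the cone, and a second one gives constant curvature. In part 1 the first inequality needs a convex time function, which we obtain from the model by a continuity argument.

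On the cone we use coordinates $(r,x^A)$, where the $x^A$ are coordinates on $S^{n-1}$. Put $\ell=\partial_r$, $Z_A=\partial_A$, $h_{AB}=g(Z_A,Z_B)$ and $\chi_{AB}=\frac12\partial_rh_{AB}$. Let $\theta$ and $\sigma$ be the trace and the trace-free part of $\chi$. Let $\underline\ell$ be the null normal to $\mathcal A(r)$ with $g(\ell,\underline\ell)=-1$. The connection in this frame is written out in (C.1). The deviation from constant curvature is the tensor

$$W(X,Y)Z=R(X,Y)Z-\kappa\big(g(Y,Z)X-g(X,Z)Y\big).$$

*The area.* For $a=j^{1/(n-1)}$ we have $\theta=(n-1)\partial_ra/a$. Up to the first conjugate point, the Raychaudhuri equation reads

$$\partial_r^2a=-\frac{|\sigma|^2+T(\ell,\ell)}{n-1}\,a,\qquad a|_{r=0}=0,\quad\partial_ra|_{r=0}=1. \tag{2.5}$$

Hence $a/r$ is non-increasing and at most $1$. This recovers the fact that $\varepsilon$ is non-negative and non-decreasing. If $\varepsilon(s)=0$, then $a=r$ on $[0,s]$ along almost every generator, and by continuity along all of them. So there are no conjugate points, and on $\mathcal C(s)$

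$$T(\ell,\ell)=0,\qquad\chi=h/r,\qquad h=r^2\mathring h, \tag{2.6}$$

where $\mathring h$ is the unit round metric.

*The matter on the cone.* Along the cone define

$$\rho=T(\ell,\underline\ell),\qquad S=T+\rho g,\qquad b=S(\ell,\cdot).$$

The components of the one-form $b$ are $b(\ell)=T(\ell,\ell)$, $b(Z_A)=T(\ell,Z_A)$ and $b(\underline\ell)=0$. For $X$ tangent to the cone and any $Y$,

$$(\nabla_XT)(Y,\ell)=(\nabla_Xb)(Y)-S(Y,\nabla_X\ell)-X(\rho)\,g(Y,\ell).$$

We insert this into

$$0=(\operatorname{div}T)(\ell)=-(\nabla_\ell T)(\underline\ell,\ell)-(\nabla_{\underline\ell}T)(\ell,\ell)+h^{AB}(\nabla_AT)(Z_B,\ell)$$

and use (C.1). The two terms containing $\zeta^Ab(Z_A)$ cancel, which leaves

$$\partial_r\rho+\chi^{AB}S_{AB}=h^{AB}(\nabla_Ab)(Z_B)-(\nabla_{\underline\ell}T)(\ell,\ell). \tag{2.7}$$

This identity does not use (2.6). When (2.6) holds, Lemma B.2 shows that $b=0$, that $(\nabla_{\underline\ell}T)(\ell,\ell)=0$, that $S_{AB}$ is positive semi-definite, and that $\rho\ge0$. Therefore

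$$T(\ell,\cdot)=-\rho\,g(\ell,\cdot),\qquad\rho\ge0,\qquad r\,\partial_r\rho=-h^{AB}S_{AB}\le0. \tag{2.8}$$

At the vertex, $T$ vanishes as a quadratic form on all null vectors. So $T(p)=-\rho_0g$, where $\rho_0=-\operatorname{tr}T(p)/(n+1)$, and $\rho\to\rho_0$ as $r\to0$. If $\operatorname{tr}T(p)=0$, then (2.8) gives $\rho\equiv0$, that is,

$$T(\ell,\cdot)=0\quad\text{on }\mathcal C(s). \tag{2.9}$$

Under the hypotheses of part 2, apply (2.2) to $N=(t^{-1}\ell+t\underline\ell)/\sqrt2$ and let $t\to0$. This gives $\operatorname{tr}T\le\gamma\rho$. Since $\operatorname{tr}T=h^{AB}S_{AB}-(n+1)\rho$, equation (2.8) yields $r\partial_r\rho\ge-C\rho$ for some constant $C$. So $r^C\rho$ is non-decreasing along each generator. If $\rho$ vanishes at one point, it follows that $\rho_0=0$, and (2.9) holds again.

*Propagation to the interior.* Let $\psi$ be a function with timelike gradient that increases towards the future. Let $\Omega$ be the part of the solid cone on which $\psi\le c$. Assume that $\Omega$ is compact and that its lateral boundary $\Gamma$ lies in $\mathcal C(s)$. Then $\Gamma$ is a union of initial segments of generators. We claim:

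> $(*)$ If (2.2) holds, or if $\nabla^2\psi$ is negative definite on $\ker d\psi$ throughout $\Omega$, then $W=0$ on $\Omega$.

Indeed, (2.9) and Lemma D.1 give $T=0$ on $\Omega$, including $\Gamma$. Lemma C.1 then shows that the components of $W$ which carry energy through $\Gamma$ vanish. Lemma D.2 now gives $W=0$.

*Proof of part 1.* Write $g$ for $E^*g$, and set

$$\psi=y^0-\beta|\vec y|^2,\qquad\Omega_c=K(s)\cap\{\psi\le c\},\qquad0\le c<s-\beta s^2, \tag{2.10}$$

with $0<2\beta s<1$. The sets $\Omega_c$ are compact, are star-shaped about $0$, and do not meet the top face of $K(s)$. Moreover $\Omega_0=\{0\}$.

The inverse of (2.3) is $(1+\kappa\eta(y,y))(\eta^{\mu\nu}+\kappa y^\mu y^\nu)$. Since $\kappa s^2<1$, the covector $dy^0$ is $\mathring g$-timelike on $K(s)$, and so is $d\psi$ for small $\beta$. The Christoffel symbols of $\mathring g$ have the form $\delta^\lambda_\mu v_\nu+\delta^\lambda_\nu v_\mu$. Hence

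$$\mathring\nabla^2\psi(X,X)=-2\beta|\vec X|^2<0\qquad\text{for }0\ne X\in\ker d\psi .$$

Let $c_*$ be the supremum of those $c$ for which $g=\mathring g$ on $\Omega_c$, and suppose that $c_*<s-\beta s^2$. On $\Omega_{c_*}$ the two metrics agree together with their first derivatives. (If $c_*=0$, this holds because both are $\eta+O(|y|^2)$.) By compactness there is $c>c_*$ such that, near $\Omega_c$, the tensor $g$ is Lorentzian, $d\psi$ is $g$-timelike, and $\nabla^2\psi$ is negative definite on $\ker d\psi$. By $(*)$, $W=0$ on $\Omega_c$.

Now $(\exp_p^*g)_v(w,w)=g(J(1),J(1))$, where $J$ is the Jacobi field along $t\mapsto\exp_p(tv)$ with $J(0)=0$ and $J'(0)=w$. In a parallel frame it satisfies

$$J''+\kappa\big(g(v,v)J-g(J,v)v\big)=-W(J,v)v. \tag{2.11}$$

For $W=0$ this is the Jacobi equation of the model. As $\Omega_c$ is star-shaped, we obtain $g=\mathring g$ on $\Omega_c$, contradicting the definition of $c_*$. Thus $c_*=s-\beta s^2$. Letting $\beta\to0$ and using continuity at the top face proves part 1.

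*Proof of part 2.* We use standard causality theory [12]. Let $D$ be the interior of $D^+(\mathcal C(s))$. Since $\mathcal C(s)$ is achronal, it lies in $\partial J^+(p)$.

Given $q\in D$, choose $q'\in D\cap I^+(q)$. The open set $I^-(q')$ is globally hyperbolic. By [13] it carries a smooth function $\psi$ with timelike gradient whose level sets are Cauchy hypersurfaces. For a value $c>\psi(q)$ of $\psi$, the set $\Omega=J^+(p)\cap\{\psi\le c\}$ is compact.

Let $z\in\partial J^+(p)\cap I^-(q')$. A past-inextendible timelike curve from $q'$ through $z$ meets $\mathcal C(s)$, and by achronality of $\partial J^+(p)$ it does so at $z$. So the lateral boundary of $\Omega$ lies in $\mathcal C(s)$, and $(*)$ gives $W(q)=0$. Hence $D$ has constant curvature $\kappa$.

It remains to construct the embedding. The flow of a timelike vector field makes $D$ a bundle of intervals over $\partial J^+(p)\cap I^-(D)$. This base is a union of initial segments of generators of the embedded cone, so $D$ is simply connected. There is therefore a local isometry $\Phi$ from $D$ to the model which equals $E^{-1}$ near $p$.

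Each $q\in D$ is the endpoint $\exp_p(v)$ of a maximising timelike geodesic from $p$. Apart from $p$, this geodesic lies in $D$, so $\Phi(q)=\mathring\exp_0(v)$. If $\kappa<0$, its length is less than $\pi/\sqrt{-\kappa}$, because maximisers have no interior conjugate points and $D$ is open. For every $\kappa$, the exponential map of the model is injective on the vectors $v$ that occur. So $\Phi(q)$ determines $v$, and hence $q$. $\square$

**Corollary 2.3.**

1. *Let $M$ be globally hyperbolic and satisfy the null energy condition. Let $\mathcal C(s)$ be embedded and achronal, with $\varepsilon(s)=0$. If $R\ge R(p)$ on $M$, then the interior of $D^+(\mathcal C(s))$ has constant curvature.*
2. *Assume the weak energy condition, $\operatorname{tr}T(p)=0$, and completeness of the future causal geodesics from $p$. If $\kappa s^2\ge1$ and $\varepsilon(s)=0$, then $E^*g=\mathring g$ on the whole domain of dependence of the truncated model cone. If $\kappa\ge0$ and $\varepsilon(s)\to0$ as $s\to\infty$, then $E^*g=\mathring g$ on the whole future of the vertex.*

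**Proof.** For 1, choose $\Lambda$ so that $R(p)=n(n+1)\kappa$. Then $\operatorname{tr}T\le0$, with equality at $p$. By Lemma B.1 the weak energy condition holds, so part 2 of the theorem applies.

For the first claim of 2, scale so that $\kappa=1$ and $s\ge1$. Write an interior point of the model domain of dependence as $y=\tanh\tau\,(\cosh\alpha,\omega\sinh\alpha)$, with $\alpha\ge0$. It is null-related to $z=r(1,\omega)$ when $1+\eta(y,z)=1/\cosh\tau$, that is, when $r=e^\alpha\tanh(\tau/2)$. Hence $e^\alpha\tanh(\tau/2)<s$.

Put $\alpha'=\min(\alpha,\log s)$ and $u=(\cosh\alpha',\omega\sinh\alpha')$. Then $e^{\alpha-\alpha'}<\coth(\tau/2)$, which gives

$$s_1:=-\eta(u,y)=\tanh\tau\,\cosh(\alpha-\alpha')<1 .$$

The cap of height $s_1$ with time axis $u$ contains $y$. On its lateral boundary $r\le s_1e^{\alpha'}<s$, so by (2.6) its area deficit vanishes. Part 1 of the theorem applies to this cap.

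For the second claim, $\varepsilon\equiv0$ by monotonicity. The regions on which equality of the metrics has been proved exhaust the future of the vertex as $s\to\infty$. $\square$

The conservation theorem used above has the following local form, in which $T$ need not be related to the curvature. The second example of Appendix A shows that it fails for totally geodesic hypersurfaces.

**Proposition 2.4.** *Let $T$ be a smooth symmetric divergence-free tensor satisfying the weak energy condition. Let $\Sigma$ be a spacelike hypersurface whose second fundamental form $g(\nabla_XN,X)$, with $N$ the future unit normal, is positive definite at $q$. If $T$ vanishes on the past side of $\Sigma$ near $q$, then it vanishes in a neighbourhood of $q$.*

**Proof.** Write $\Sigma=\{\psi_0=0\}$, where $\psi_0$ has timelike gradient and increases towards the future. At $q$, the Hessian of $\psi_0$ is negative definite on $\ker d\psi_0$. For coordinates $x$ centred at $q$ and small $\beta>0$, the same holds for $\psi=\psi_0+\beta|x|^2$ near $q$. Apply Lemma D.1 to $\{\psi_0\ge0,\ \psi\le c\}$ with $c>0$ small. $\square$

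## Appendix A. The hypotheses are sharp

**The condition at the vertex.** Let $\rho=\rho_0(1+r^2)^{1-n}$ with $\rho_0>0$, and consider, where $f>0$,

$$g=-f\,dt^2+\frac{dr^2}f+r^2\mathring h,\qquad f=1-\kappa r^2-\frac{2r^{2-n}}{n-1}\int_0^r\rho(x)\,x^{n-1}dx .$$

Such metrics are familiar as regular black hole cores [14]. They are smooth at $r=0$, and $r$ is an affine parameter on radial null geodesics [15]. So $\varepsilon\equiv0$ for cones with vertex at $r=0$.

The density is $\rho$, the radial pressure is $-\rho$, and the tangential pressure is $-\rho-r\rho'/(n-1)$. Since $0\le-r\rho'\le2(n-1)\rho$, the dominant energy condition holds. But $\rho$ is not constant, so the metric does not have constant curvature near the vertex.

**The upper half of the diamond.** Let $V=\sqrt{1-\kappa r^2}$, and write the model as $-V^2dt^2+g_\kappa$, where $g_\kappa=V^{-2}dr^2+r^2\mathring h$. With the vertex at $t=r=0$, the top face of $K(s)$ lies in a slice $t=t_s$. Let $\varphi(t)$ be smooth, zero for $t\le t_s$ and positive for $t>t_s$. Put

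$$g=-L^2dt^2+g_\kappa,\qquad L=V+\varphi(t)\,w,\qquad w=\frac{r^2}{1+V}.$$

The slices are totally geodesic and have curvature $\kappa$, so the energy and momentum densities vanish. The stress is

$$L^{-1}\big((\Delta L)\,g_\kappa-\nabla^2L+(n-1)\kappa L\,g_\kappa\big)=(n-1)\,\varphi L^{-1}g_\kappa ,$$

where the derivatives are those of $g_\kappa$. Here we used $\nabla^2V=-\kappa Vg_\kappa$, $\nabla^2w=Vg_\kappa$ and $\kappa w=1-V$. Thus the weak energy condition holds, and all hypotheses of part 1 of Theorem 2.1 are met. Nevertheless $T\ne0$ at every point of $D^+(\mathcal C(s))$ above the cap.

**The null energy condition.** Let $q=-\eta(x,x)$. Let $F$ be smooth, with $F=0$ for $q\le0$ and $F''>0$ for $q>0$. On $\{\kappa q<4\}$ consider

$$g=w^{-2}\eta,\qquad w=1-\tfrac14\kappa q+F(q).$$

On and outside the light-cone of the origin this is the model metric. Hence $\varepsilon\equiv0$ and $T(0)=0$. For null $k$,

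$$T(k,k)=(n-1)\,w^{-1}F''(q)\,dq(k)^2 .$$

So the null energy condition holds everywhere, and $T\ne0$ at every point inside the cone.

**The exponent in (2.4).** For $n\ge3$ and $\Lambda=0$, take the vacuum plane waves

$$-2\,du\,dv+\lambda(x_1^2-x_2^2)\,du^2+\sum_{i=1}^{n-1}dx_i^2 .$$

For small $\lambda$, the deficit is a smooth non-negative function of $\lambda$ that vanishes at $\lambda=0$. Hence $\varepsilon=O(\lambda^2)$. The curvature at $p$ has size comparable to $|\lambda|$, so the left side of (2.4) is at least a constant times $|\lambda|$ when $m\ge2$.

## Appendix B. The weak energy condition and its consequences

Norms of tensors are taken with respect to an auxiliary Riemannian metric.

**Lemma B.1.** *Let $T$ satisfy the null energy condition. Let $N$ be unit timelike, let $\mu=T(N,N)$, and let $Q$ be the restriction of $T+\mu g$ to $N^\perp$. Then $Q\ge0$ and $\operatorname{tr}Q=\operatorname{tr}T+(n+1)\mu$. In particular, the weak energy condition holds if $\operatorname{tr}T\le0$.*

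*If the weak energy condition holds, then*

$$|T|\le C(\mu+\operatorname{tr}Q). \tag{B.1}$$

*If, in addition, $H$ is a symmetric tensor that is positive definite on $N^\perp$, then there are $\lambda,c_0>0$, independent of $T$, such that*

$$T^{\alpha\beta}H_{\alpha\beta}+\lambda\mu\ge c_0|T|. \tag{B.2}$$

**Proof.** For a unit vector $e\perp N$, adding the inequalities $T(N\pm e,N\pm e)\ge0$ gives $Q(e,e)\ge0$. The formula for $\operatorname{tr}Q$ is immediate, and it shows that $\mu\ge0$ when $\operatorname{tr}T\le0$.

Under the weak energy condition, $T(N\pm te,N\pm te)\ge0$ for $0<t\le1$. Hence

$$2|T(N,e)|\le t^{-1}\mu+t\operatorname{tr}Q . \tag{B.3}$$

Taking $t=1$ gives (B.1). If $H\ge h_0\,g$ on $N^\perp$ with $h_0>0$, then (B.3) yields

$$T^{\alpha\beta}H_{\alpha\beta}\ge h_0\operatorname{tr}Q-C|H|\big(\mu+t^{-1}\mu+t\operatorname{tr}Q\big).$$

Choose $t$ so that $C|H|t\le h_0/2$, then choose $\lambda$ large and use (B.1). $\square$

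**Lemma B.2.** *Let $T$ satisfy the weak energy condition, and let $e$ be a unit vector tangent to $\mathcal A(r)$. Then, in the notation of Section 2,*

$$|T(\ell,e)|,\quad|(\nabla_{\underline\ell}T)(\ell,\ell)|,\quad-S(e,e),\quad-\rho\quad\le\ C\sqrt{T(\ell,\ell)} .$$

*The constant depends only on bounds for the frame and on local $C^2$ bounds for $g$, $g^{-1}$ and $T$.*

**Proof.** A non-negative function $u$ with bounded $C^2$ norm on a fixed interval around $0$ satisfies $|u'(0)|\le C\sqrt{u(0)}$. Apply this to $u(t)=T(k_t,k_t)$ for two families of null vectors. The first is $k_t=\ell+te+\frac12t^2\underline\ell$. The second is the parallel transport of $\ell$ along a curve with initial velocity $\underline\ell$. This gives the first two bounds.

For the first family, the inequality $u(t)+u(-t)\ge0$ reads

$$T(\ell,\ell)+t^2S(e,e)+\tfrac14t^4\,T(\underline\ell,\underline\ell)\ge0 .$$

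Also, $\ell+t\underline\ell$ is timelike for $t>0$, so

$$T(\ell,\ell)+2t\rho+t^2\,T(\underline\ell,\underline\ell)\ge0 .$$

Optimising in $t$ gives the other two bounds. $\square$

## Appendix C. The curvature on the cone

Let $D_A$ be the covariant derivative of $h$ on $\mathcal A(r)$. Define $\zeta$ and $\underline\chi$ by the second and fourth of the following equations. The others then follow from the inner products of the frame:

$$\begin{gathered}
\nabla_\ell\ell=0,\qquad\nabla_A\ell=\nabla_\ell Z_A=\chi_A{}^BZ_B+\zeta_A\ell,\qquad\nabla_\ell\underline\ell=\zeta^AZ_A,\\
\nabla_A\underline\ell=\underline\chi_A{}^BZ_B-\zeta_A\underline\ell,\qquad\nabla_AZ_B=D_AZ_B+\chi_{AB}\,\underline\ell+\underline\chi_{AB}\,\ell .
\end{gathered} \tag{C.1}$$

Thus $R(X,Y)$, for $X$ and $Y$ tangent to the cone, is determined by $h,\zeta,\underline\chi$ and their derivatives along the cone. In particular,

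$$g(R(\ell,Z_A)\underline\ell,Z_B)=\partial_r\underline\chi_{AB}-\underline\chi_A{}^C\chi_{CB}-D_A\zeta_B-\zeta_A\zeta_B .$$

Write $\underline\theta=\operatorname{tr}\underline\chi$. Taking traces, and using the Gauss equation in the second case, gives

$$\mathrm{Ric}(\ell,Z_A)=(\partial_r+\theta)\zeta_A+D_B\chi_A{}^B-D_A\theta, \tag{C.2}$$

$$\begin{aligned}
\mathrm{Ric}(Z_A,Z_B)={}&\mathrm{Ric}^h_{AB}+2\partial_r\underline\chi_{AB}+\theta\underline\chi_{AB}+\underline\theta\chi_{AB}\\
&-2\big(\chi_A{}^C\underline\chi_{CB}+\chi_B{}^C\underline\chi_{CA}\big)-D_A\zeta_B-D_B\zeta_A-2\zeta_A\zeta_B .
\end{aligned} \tag{C.3}$$

In the model, $h=r^2\mathring h$, $\zeta=0$ and $\underline\chi=-\frac{1-\kappa r^2}{2r}h$. We set

$$\xi_A{}^B=\underline\chi_A{}^B+\frac{1-\kappa r^2}{2r}\,\delta_A^B .$$

To describe the behaviour at the vertex, note that the frame on $\mathcal A(r)$ is obtained by scaling from the frame on the unit cross-section for the metric with components $g_{\mu\nu}(ry)$. These components are smooth in $r$ and equal $\eta_{\mu\nu}+O(r^2)$. Hence

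$$\ell,\quad\underline\ell,\quad r^{-2}h_{AB},\quad\zeta_A,\quad\chi_A{}^B-r^{-1}\delta_A^B,\quad\xi_A{}^B\qquad\text{extend smoothly to }r=0. \tag{C.4}$$

Write $W(X,Y,Z,Z')=g(W(X,Y)Z,Z')$. Let $W_\parallel$ denote the components $W(X,Y,\cdot,\cdot)$ with $X,Y$ tangent to the cone, together with $W(\ell,\underline\ell,\cdot,\cdot)$.

**Lemma C.1.** *Suppose that (2.6) holds, and that $T=0$ on a relatively open union of initial segments of generators. Then $W_\parallel=0$ there.*

**Proof.** We have $\mathrm{Ric}=n\kappa g$ on this set. Equation (C.2) becomes

$$r\partial_r\zeta_A+(n-1)\zeta_A=0, \tag{C.5}$$

so $\zeta=0$ by (C.4). Equation (C.3) then becomes

$$2r\partial_r\xi_A{}^B+(n-1)\xi_A{}^B+(\operatorname{tr}\xi)\,\delta_A^B=0. \tag{C.6}$$

Its trace shows that $r^{n-1}\operatorname{tr}\xi$ is independent of $r$, so $\operatorname{tr}\xi=0$ by (C.4). Then $r^{(n-1)/2}\xi$ is independent of $r$, so $\xi=0$.

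All coefficients in (C.1) now have their model values. Therefore $W(X,Y,\cdot,\cdot)=0$ for tangent $X,Y$. By the pair symmetry of $W$, also $W(\ell,\underline\ell,X,Y)=0$. Finally, contracting $W$ gives, for tangent $X$,

$$(\mathrm{Ric}-n\kappa g)(\underline\ell,X)=-W(\ell,\underline\ell,X,\underline\ell)+h^{AB}W(Z_A,\underline\ell,X,Z_B). \tag{C.7}$$

The left side vanishes, and so does the last term, by pair symmetry. Hence $W(\ell,\underline\ell,X,\underline\ell)=0$. $\square$

## Appendix D. Two energy inequalities

Let $\Omega_*$ be a closed region with Lipschitz boundary, and let $\psi$ be a smooth function with timelike gradient. Suppose that $\Omega=\Omega_*\cap\{\psi\le c\}$ is compact. Put $\Gamma=\Omega\cap\partial\Omega_*$, and let $\mathbf n$ be a $g$-normal to $\Gamma$ of unit auxiliary length. On a light-cone, $\mathbf n$ is proportional to $\ell$.

For $\lambda>0$ set $F=(c-\psi)e^{-\lambda\psi}$. On $\Omega$ we have $F\ge0$ and $-dF/d\psi\ge\lambda F$. If $\Theta$ is a symmetric tensor with $\Theta(\nabla\psi,\nabla\psi)\ge0$, then the vector field $P^\alpha=-F\,\Theta^{\alpha\beta}\nabla_\beta\psi$ satisfies

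$$\operatorname{div}P\ge F\Big(\lambda\,\Theta(\nabla\psi,\nabla\psi)-\Theta^{\alpha\beta}\nabla_\alpha\nabla_\beta\psi-(\operatorname{div}\Theta)(\nabla\psi)\Big). \tag{D.1}$$

Since $P$ vanishes on $\{\psi=c\}$, the divergence theorem gives

$$\int_\Omega\operatorname{div}P\le C\int_\Gamma|\Theta(\mathbf n,\cdot)| . \tag{D.2}$$

**Lemma D.1.** *Let $T$ be divergence-free and satisfy the weak energy condition. Suppose that either $\nabla^2\psi$ is negative definite on $\ker d\psi$ throughout $\Omega$, or (2.2) holds. Then*

$$\int_\Omega(c-\psi)\,|T|\le C\int_\Gamma|T(\mathbf n,\cdot)| .$$

**Proof.** Take $\Theta=T$, and let $N$ be the unit vector along $\nabla\psi$. In the first case, apply (B.2) with $H=-\nabla^2\psi$. In the second case, (B.1) and (2.2) give $|T|\le C\,T(N,N)$. Either way, for large $\lambda$ the right side of (D.1) is at least $c_0F|T|$, with $c_0>0$ uniform on $\Omega$ by compactness. Now use (D.2). $\square$

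**Lemma D.2.** *If $T$ is given by (2.1) and $\Gamma$ lies in the light-cone, then*

$$\int_\Omega(c-\psi)\,|W|^2\le C\int_\Gamma|W_\parallel|^2+C\int_\Omega|\nabla T|^2 .$$

**Proof.** View $W$ as a two-form in its first pair of indices. Let $\langle\,,\rangle$ denote contraction of the second pair with the auxiliary Riemannian metric, and set

$$\Theta_{\alpha\beta}=\langle W_{\alpha\gamma},W_\beta{}^\gamma\rangle-\tfrac14g_{\alpha\beta}\langle W_{\gamma\delta},W^{\gamma\delta}\rangle .$$

At each point this is a sum of Maxwell energy-momentum tensors. Hence $\Theta(\nabla\psi,\nabla\psi)\ge c_0|W|^2$.

For a Maxwell field $\mathcal F$, the components of the energy-momentum tensor contracted with $\ell$ are quadratic in $\mathcal F(\ell,Z_A)$, $\mathcal F(Z_A,Z_B)$ and $\mathcal F(\ell,\underline\ell)$ only. Hence $|\Theta(\ell,\cdot)|\le C|W_\parallel|^2$.

The Bianchi identity gives $\nabla_{[\alpha}W_{\beta\gamma]\delta\epsilon}=0$, and its contraction expresses $\nabla^\alpha W_{\alpha\beta\gamma\delta}$ linearly in $\nabla T$. The usual Maxwell computation then yields

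$$|\operatorname{div}\Theta|\le C\big(|W|^2+|W|\,|\nabla T|\big),$$

where the first term comes from differentiating the auxiliary metric. The lemma follows from (D.1) and (D.2) with $\lambda$ large. $\square$

For fixed $\Omega$ and $\psi$, the constants in Lemma D.2 and in the first case of Lemma D.1 are uniform over a $C^1$ neighbourhood of a metric for which the hypotheses on $\psi$ hold.

## Appendix E. Stability

We prove Theorem 2.2 by contradiction. Suppose that it fails for some $m$ and $\nu$. Then there is a sequence of metrics $g_i$ on $U$, written in the coordinates $y$, for which the left side of (2.4) exceeds $i\,\delta_i^{1-\nu}$, where

$$\delta_i=\sqrt{\varepsilon_i(s)}+|\operatorname{tr}T_i(p)| .$$

The left side is bounded, so $\delta_i\to0$, and Theorem 2.1 shows that $\delta_i>0$. A subsequence converges smoothly on compact subsets of $U$. The limit is in the same normal gauge, satisfies the weak energy condition, and has $\varepsilon(s)=\operatorname{tr}T(p)=0$. By Theorem 2.1, therefore, $g_i\to\mathring g$ in $C^\infty(K(s))$. From now on we drop the index $i$.

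**Interpolation.** We write $O(\delta^{a-})$ for a quantity that is $O(\delta^{a'})$ for every $a'<a$. Call a sequence of smooth functions on a compact Lipschitz domain *bounded* if each of its derivatives is uniformly bounded. Call it *negligible* if each derivative, including the zeroth, is $O(\delta^{1-})$. Let $d$ be the distance to the boundary. We use the following fact, for fixed $k\ge0$, $a>0$ and $q\in\{1,2\}$:

> (I) If $u$ is bounded and $\big(\int d^k|u|^q\big)^{1/q}=O(\delta^{a-})$, then every derivative of $u$ is $O(\delta^{a-})$.

To prove it, note that for small $t$ each point lies within distance $Ct$ of a ball of radius $t$ on which $d\ge t$. Compare $u$ with its Taylor polynomial of degree $l-1$ at that point, and use the equivalence of norms on polynomials. This gives, for $|\alpha|<l$,

$$|\partial^\alpha u|\le C\,t^{-|\alpha|}\Big(t^{-k'}\big(\textstyle\int d^k|u|^q\big)^{1/q}+t^l\Big),$$

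where $k'$ does not depend on $l$. Now take $t=\delta^{a/l}$ with $l$ large.

On the cone we work on $[0,s]\times S^{n-1}$, where the quantities (C.4) are bounded. By (I), a bounded function is negligible as soon as its product with a fixed power of $r$ is $O(\delta^{1-})$.

**The metric of the cone.** Integrating (2.5) twice gives

$$s-a(s)=\frac1{n-1}\int_0^s(s-r)\big(|\sigma|^2+T(\ell,\ell)\big)\,a\,dr .$$

We have $r/2\le a\le r$ far enough along the sequence, and $1-a(s)/s\le1-(a(s)/s)^{n-1}$. Therefore

$$\int_{S^{n-1}}\int_0^sr(s-r)\big(|\sigma|^2+T(\ell,\ell)\big)\,dr\,d\omega\le C\delta^2 .$$

By (I), $\sigma_A{}^B$ is negligible and $T(\ell,\ell)=O(\delta^{2-})$.

Since $\partial_r(r\partial_ra-a)=r\partial_r^2a$, equation (2.5) also gives $r^2\big(\theta-(n-1)/r\big)=O(\delta^{2-})$. Thus $\chi_A{}^B-r^{-1}\delta_A^B$ is negligible. Integrating $\partial_r(r^{-2}h)=2r^{-2}(\chi-h/r)$ shows that $r^{-2}h-\mathring h$ is negligible too.

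**The matter.** By Lemma B.2 and (I), both $b$ and $(\nabla_{\underline\ell}T)(\ell,\ell)$ are negligible. The same lemma bounds $S(e,e)$ and $\rho$ from below by $-O(\delta^{1-})$. Multiplying (2.7) by $r$, we obtain

$$r\,\partial_r\rho\le O(\delta^{1-}).$$

At the vertex, the values $T(\ell,\ell)$ determine the trace-free part of $T$, and $|\operatorname{tr}T(p)|\le\delta$. So $T(p)=O(\delta^{1-})$, and hence $\rho=O(\delta^{1-})$ for $r\le\delta$. Integrating from $r=\delta$ costs only a factor $\log(1/\delta)$. Together with the lower bound on $\rho$, this shows that $T(\ell,\cdot)=b-\rho\,g(\ell,\cdot)$ is negligible on the cone.

Fix $\beta$ and $c$ in (2.10), with $\beta$ small and $s'<c<s-\beta s^2$. Then $K(s')\subset\Omega_c$. Since $g\to\mathring g$, the hypotheses on $\psi$ in Lemmas D.1 and D.2 hold uniformly. Lemma D.1 and (I) show that $T$ is negligible on $\Omega_c$, up to and including the lateral boundary $\Gamma$.

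**The curvature.** We repeat the proof of Lemma C.1 on $\Gamma$. Equations (C.2) and (C.3) are polynomial in $h,h^{-1},\chi,\zeta,\underline\chi$ and their derivatives.

Up to a fixed power of $r$, the difference between $r$ times (C.2) and the equation (C.5) is a sum of terms, each a bounded factor times a negligible one. The left side of (C.5) is bounded, so it is negligible. A function $u$ that is smooth at $r=0$ and solves $r\partial_ru+\lambda u=f$, with $\lambda>0$, is given by

$$u(r)=\int_0^1t^{\lambda-1}f(tr)\,dt .$$

Hence $\zeta$ is negligible. By the same reasoning, (C.3) now shows that the left side of (C.6) is negligible. The integral formula, applied first to $\operatorname{tr}\xi$ and then to $\xi$, shows that $\xi$ is negligible.

Thus $h$ and all coefficients in (C.1) differ from their model values by negligible quantities, up to fixed powers of $r$. So the components $W(X,Y,\cdot,\cdot)$ with $X,Y$ tangent to the cone are negligible. By pair symmetry and (C.7), all of $W_\parallel$ is negligible on $\Gamma$.

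Lemma D.2 now gives $\int_{\Omega_c}(c-\psi)|W|^2=O(\delta^{2-})$, so $W$ is negligible on $\Omega_c$ by (I). Gronwall's inequality applied to (2.11) yields $g-\mathring g=O(\delta^{1-})$ on the star-shaped set $\Omega_c$. A last application of (I) gives

$$\|g-\mathring g\|_{C^m(K(s'))}=O(\delta^{1-}),$$

which contradicts the choice of the sequence. $\square$
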